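# Symmetry about a plane does not force an equipartition in $\mathbb R^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Živaljević's paper *Equipartitions of measures in $\mathbb R^4$* asserts that every mass in $\mathbb R^4$ symmetric about a 2-plane can be cut into 16 equal parts by four hyperplanes. No proof of this statement can be given, because it is false. We construct a counterexample, the volume of a smooth convex body, by an elementary argument that can be checked by hand. It gives a short proof of that paper's second theorem, in a stronger form. We also prove that the assertion is true for symmetry about a line. Thus 2-planes are the only proper flats for which it fails.

## 1. Background and results

A *mass* is a Borel probability measure that vanishes on every hyperplane. An *equipartition* of a mass in $\mathbb R^d$ consists of $d$ hyperplanes whose $2^d$ orthants have equal measure. A mass is *symmetric about* an affine subspace $L$ if it is invariant under the orthogonal reflection in $L$.

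### Previous results

Grünbaum [3] asked whether equipartitions always exist. Hadwiger [4] proved that they do in $\mathbb R^3$. Avis [1] gave counterexamples for $d\ge5$.

For $d=4$, Živaljević [9] stated two theorems. We use the numbering of the arXiv version.

* **Theorem 5.1, the main theorem.** Every mass symmetric about a 2-plane has an equipartition.
* **Theorem 5.9.** A certain equivariant map $(S^4)^4_\delta\to S(U_4)$ exists. The notation is recalled in Section 4. The proof uses Gray codes and normal bordism.

He also recorded that symmetry about a point or a hyperplane forces an equipartition.

Blagojević, Frick, Haase and Ziegler [2] showed that the proof of Theorem 5.1 has an essential gap: on configuration spaces of the kind used there, the equivariant maps that one needs to exclude do exist. To my knowledge, the statement itself has been neither proved nor refuted since.

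In 2026, Soberón [8] constructed a smooth positive density in $\mathbb R^4$ with no equipartition. His theorem imposes no symmetry.

### What is new

**Theorem A.** *There is a smooth, strictly convex body $K\subset\mathbb R^4$, symmetric about a 2-plane, that no four hyperplanes cut into 16 parts of equal volume. It can be taken arbitrarily close to the unit ball. In particular, Theorem 5.1 of [9] is false.*

**Theorem B.** *Let $k\in\{0,1,2,3\}$. The statement "every mass in $\mathbb R^4$ symmetric about a $k$-dimensional affine subspace has an equipartition" holds if and only if $k\neq2$.*

The new cases of Theorem B are $k=1$ and $k=2$.

The construction for Theorem A adapts Soberón's. The following ideas are his:

* perturbing a rotation-invariant measure by a cubic and a quartic;
* using the cubic $x_0m(x)+\tau x_1x_2x_3$, where the quadratic form $m$ has an arrowhead matrix;
* solving the case $\tau=0$ first and then perturbing.

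The new observation is that one member of his family of forms $m$ is *odd* under a reflection in a 2-plane. The cubic is then invariant. His quartic $(m+x_0^2)^2$ is not invariant, but it can be replaced by one that is.

We also shorten the verification. The algebra comes down to squaring two three-term sums, and neither step uses the implicit function theorem. The proof of Theorem A, in Sections 2 and 3, relies on no result of [8] or [9].

## 2. A symmetric polynomial

Use coordinates $x=(x_0,x_1,x_2,x_3)$ and the standard basis $e_0,\dots,e_3$. The map
$$R(x_0,x_1,x_2,x_3)=(-x_0,x_3,x_2,x_1)$$
is the orthogonal reflection in the 2-plane $\{x_0=0,\ x_1=x_3\}$. Put
$$M=\begin{pmatrix}0&1&1&1\\1&-1&0&0\\1&0&0&0\\1&0&0&1\end{pmatrix},\qquad m(x)=\langle Mx,x\rangle=2x_0(x_1+x_2+x_3)-x_1^2+x_3^2 .$$
Both $x_0$ and $m$ change sign under $R$. Therefore
$$f_\tau(x)=x_0\,m(x)+2\tau\,x_1x_2x_3+3m(x)^2+x_0^4$$
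is $R$-invariant for every $\tau$.

Note that **no eigenvector of $M$ is orthogonal to $e_0$**. Indeed, let $v=(0,v_1,v_2,v_3)$ satisfy $Mv=\lambda v$. The last three coordinates show that at most one $v_i$ is nonzero. The first gives $v_1+v_2+v_3=0$, so $v=0$.

Let $f$ be a polynomial. Call an orthonormal basis $q=(q_0,q_1,q_2,q_3)$ *balanced for $f$* if the five monomials
$$y_0y_1y_2,\quad y_0y_1y_3,\quad y_0y_2y_3,\quad y_1y_2y_3,\quad y_0y_1y_2y_3$$
all have coefficient zero in $f(\sum y_iq_i)$. This property is preserved by reordering the $q_i$ and changing their signs.

**Lemma 1.** *For all sufficiently small $\tau>0$, no orthonormal basis is balanced for $f_\tau$.*

*Proof.* For an orthonormal basis $q$, write
$$c_i=\langle q_i,e_0\rangle,\qquad m_{ij}=\langle Mq_i,q_j\rangle,\qquad b_i=m_{0i}.$$
Let $p_{ijk}$ be the coefficient of $y_iy_jy_k$ in $x_1x_2x_3$ after the substitution $x=\sum y_iq_i$. Expanding $f_\tau$ shows that $q$ is balanced exactly when
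$$c_im_{jk}+c_jm_{ik}+c_km_{ij}+\tau p_{ijk}=0\qquad(0\le i<j<k\le3),$$
$$b_1m_{23}+b_2m_{13}+b_3m_{12}+c_0c_1c_2c_3=0 .$$
The left sides are the five coefficients, divided by $2$ and by $24$ respectively.

The three equations with $i=0$ read
$$c_0m_{jk}=-c_jb_k-c_kb_j-\tau p_{0jk}\qquad(1\le j<k\le3).\tag{1}$$
Multiply the other two equations by $c_0$ and substitute (1). This gives
$$2(b_1c_2c_3+b_2c_1c_3+b_3c_1c_2)=\tau\alpha,\tag{2}$$
$$2(c_1b_2b_3+c_2b_1b_3+c_3b_1b_2)=c_0^2c_1c_2c_3-\tau\beta,\tag{3}$$
where
$$\alpha=c_0p_{123}-c_1p_{023}-c_2p_{013}-c_3p_{012},\qquad \beta=b_1p_{023}+b_2p_{013}+b_3p_{012}.$$

*Step 1: for $\tau=0$, a balanced basis is the standard basis, up to order and signs.*

Reorder so that $c_0\ne0$. For $i\in\{1,2,3\}$,
$$c_i=0\quad\Longrightarrow\quad b_i\ne0.\tag{4}$$
Indeed, if $c_i=b_i=0$, then (1) shows that $m_{ij}=0$ for all $j\neq i$. So $q_i$ would be an eigenvector of $M$ orthogonal to $e_0$.

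Square the bracket in (2), and use (3) for the cross terms:
$$0=(b_1c_2c_3)^2+(b_2c_1c_3)^2+(b_3c_1c_2)^2+(c_0c_1c_2c_3)^2 .$$
Thus one of $c_1,c_2,c_3$ vanishes, say $c_3$. By (4), $b_3\ne0$, so (2) gives $c_1c_2=0$, say $c_2=0$. By (4), $b_2\neq0$, so (3) gives $c_1=0$.

Hence $q_0=\pm e_0$. By (1), the basis $q_1,q_2,q_3$ of $e_0^\perp$ diagonalizes the form $-x_1^2+x_3^2$. Its eigenvalues $-1,0,1$ are distinct, so these vectors are $\pm e_1,\pm e_2,\pm e_3$ in some order.

*Step 2: small $\tau>0$.*

Suppose that balanced bases exist for a sequence of positive numbers $\tau\to0$. By compactness and Step 1, we may pass to a subsequence, reorder and change signs so that $q\to(e_0,e_1,e_2,e_3)$. Then $b_i\to1$ and $c_i\to0$ for $i=1,2,3$. Also $\alpha\to1$, and $\beta$ is bounded.

Put
$$v=(v_1,v_2,v_3)=(c_1b_2b_3,\ c_2b_1b_3,\ c_3b_1b_2).$$
Then $v\to0$, and (3) gives $v_1+v_2+v_3=O(|v|^3+\tau)$. Square this sum, and use (2) for the cross terms:
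$$|v|^2+b_1b_2b_3\,\alpha\,\tau=(v_1+v_2+v_3)^2=O(|v|^6+\tau^2).$$
The left side is eventually at least $\frac12(|v|^2+\tau)>0$. The right side is $o(|v|^2+\tau)$. This is a contradiction. ∎

## 3. From the polynomial to a convex body

Let $f$ be the sum of a cubic form and a quartic form on $\mathbb R^4$. For small $\varepsilon\ge 0$, put
$$K_\varepsilon=\{r\theta:\ \theta\in S^3,\ 0\le r\le(1+\varepsilon f(\theta))^{1/4}\}.$$
Thus $K_0$ is the unit ball.

**Lemma 2.** *If the volume of $K_\varepsilon$ has an equipartition for a sequence of positive numbers $\varepsilon\to0$, then some orthonormal basis is balanced for $f$.*

*Proof.* Write the hyperplanes as $\langle u_i,x\rangle=t_i$, with $|u_i|=1$ for $i=0,\dots,3$. They depend on $\varepsilon$. Let $G$ be the Gram matrix, $G_{ij}=\langle u_i,u_j\rangle$. For nonempty $I\subseteq\{0,1,2,3\}$, put
$$S_I(x)=\prod_{i\in I}\operatorname{sgn}(\langle u_i,x\rangle-t_i),\qquad J_I=\int_{K_0}S_I\,dx .$$
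The function $S_I$ equals $1$ on eight orthants and $-1$ on the other eight, so $\int_{K_\varepsilon}S_I\,dx=0$. In polar coordinates, with the substitution $r^4=1+\varepsilon sf(\theta)$, this becomes
$$J_I+\frac\varepsilon4\int_{S^3}\int_0^1S_I\big((1+\varepsilon sf(\theta))^{1/4}\theta\big)\,f(\theta)\,ds\,d\theta=0.\tag{5}$$
In particular, $J_I=O(\varepsilon)$ for every nonempty $I$.

*Step 1: $t_i=O(\varepsilon)$, and $G_{ij}=O(\varepsilon)$ for $i\ne j$.*

The number $|J_{\{i\}}|$ is the volume of $K_0\cap\{|\langle u_i,x\rangle|\le|t_i|\}$. Hence $t_i=O(\varepsilon)$.

Translating the hyperplanes to the origin therefore changes $J_{\{i,j\}}$ by $O(\varepsilon)$. After the translation, the volumes of the four wedges are proportional to their angles, so the integral equals $\frac2\pi\operatorname{vol}(K_0)\arcsin G_{ij}$. Hence $G_{ij}=O(\varepsilon)$.

*Step 2: $J_I=O(\varepsilon^2)$ when $|I|\ge3$.*

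The substitution $y_i=\langle u_i,x\rangle-t_i$ takes $K_0$ to the ellipsoid $(y+t)^{\mathsf T}G^{-1}(y+t)\le1$. For $(t,G)$ near $(0,\mathrm{Id})$, its radial function $\rho(\theta;t,G)$ is smooth, by the quadratic formula. Thus
$$J_I=\frac1{4\sqrt{\det G}}\int_{S^3}\rho(\theta;t,G)^4\prod_{i\in I}\operatorname{sgn}\theta_i\;d\theta$$
is a smooth function of the ten variables $t_i$ and $G_{ij}$ ($i<j$) near $0$.

This function vanishes on each of the ten coordinate axes. Indeed, a single variable involves at most two indices, so some $k\in I$ is not involved. The reflection $y_k\mapsto-y_k$ then preserves the ellipsoid and changes the sign of the integrand.

So the function and its gradient vanish at $0$. By Step 1, $J_I=O(\varepsilon^2)$.

*Step 3: the limit.*

By Step 1, along a subsequence $(u_0,\dots,u_3)$ tends to an orthonormal basis $q$. Divide (5) by $\varepsilon$. Step 2 and dominated convergence give
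$$\int_{S^3}f\Big(\sum_j y_jq_j\Big)\prod_{i\in I}\operatorname{sgn}y_i\;dy=0\qquad(|I|\ge3).$$
A monomial in $y$ contributes to this integral only if its exponents are odd exactly at the indices in $I$. The only such monomial of degree 3 or 4 is $\prod_{i\in I}y_i$. It contributes its coefficient times the positive number $\int_{S^3}\prod_{i\in I}|y_i|\,dy$. So all five coefficients vanish, and $q$ is balanced. ∎

**Proof of Theorem A.** Fix $\tau>0$ as in Lemma 1, and take $f=f_\tau$. By Lemma 2, $K_\varepsilon$ has no equipartition for all sufficiently small $\varepsilon>0$. It is $R$-invariant because $f$ is.

Finally, $K_\varepsilon=\{F\le1\}$, where
$$F(x)=|x|^2\big(1+\varepsilon f(x/|x|)\big)^{-1/2},\qquad F(0)=0.$$
On $\mathbb R^4\setminus\{0\}$, the Hessian of $F$ is homogeneous of degree $0$, so it equals $2\,\mathrm{Id}+O(\varepsilon)$ uniformly. Hence $K_\varepsilon$ is smooth and strictly convex for small $\varepsilon$. ∎

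## 4. Consequences for the other statements of [9]

Identify $h\in S^4$ with the affine function $h(x)=\langle h,(x,1)\rangle$ on $\mathbb R^4$. For $\mathbf h=(h_0,\dots,h_3)\in(S^4)^4$ and $\sigma\in\{\pm1\}^4$, define the open orthant
$$O_\sigma(\mathbf h)=\{x:\ \sigma_ih_i(x)>0\text{ for all }i\}.$$
The zero set of each $h_i$ is a hyperplane or is empty. So for a mass $\mu$, the 16 numbers $\mu(O_\sigma(\mathbf h))$ sum to $1$. They depend continuously on $\mathbf h$, by dominated convergence. If all equal $1/16$, then no $h_i$ is constant, and $\mathbf h$ defines an equipartition.

The group $W_4$ of signed permutations acts on $(S^4)^4$ and on $\{\pm1\}^4$. Hence it acts on the space $U_4$ of real functions on $\{\pm1\}^4$ with sum zero, and on its unit sphere $S(U_4)$. Theorem 5.9 of [9] states that there is a $W_4$-equivariant map to $S(U_4)$ from
$$(S^4)^4_\delta=\{\mathbf h:\ h_i\ne\pm h_j\text{ for }i\ne j\}.$$
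Any mass without an equipartition gives more, so the next statement also follows from [8].

**Corollary 3.** *There is a continuous $W_4$-equivariant map $(S^4)^4\to S(U_4)$ on the whole product.*

*Proof.* Let $\mu$ be normalized volume on the body $K$ of Theorem A. The map
$$\Phi(\mathbf h)=\big(\mu(O_\sigma(\mathbf h))-\tfrac1{16}\big)_\sigma\in U_4$$
is continuous, equivariant and nowhere zero. Take $\Phi/|\Phi|$. ∎

Our $\Phi$ is also invariant under $R$. So $(\Phi,0)$ directly contradicts the "Claim" in the proof of [9, Theorem 5.1]. That proof finds one section of a vector bundle with an odd number of zeros, and concludes that every section has a zero. The base manifold is not compact, so this inference is invalid; compare [2].

The failure of the theorem does not depend on the regularity required of the measure. To see this, we use a standard limit argument.

**Lemma 4.** *Let probability measures $\mu_n$ converge weakly to a mass $\mu$. Suppose that for each $n$ there is $\mathbf h^n\in(S^4)^4$ with $\mu_n(O_\sigma(\mathbf h^n))\le1/16$ for all $\sigma$. Then $\mu$ has an equipartition.*

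*Proof.* Pass to a subsequence with $\mathbf h^n\to\mathbf h$. Fix $\sigma$. The open set
$$V_j=\{x:\ |x|<j,\ \sigma_ih_i(x)>1/j\text{ for all }i\}$$
lies in $O_\sigma(\mathbf h^n)$ for large $n$. Hence $\mu(V_j)\le\liminf_n\mu_n(V_j)\le1/16$. Letting $j\to\infty$ gives $\mu(O_\sigma(\mathbf h))\le1/16$. These 16 numbers sum to $1$, so all equal $1/16$. ∎

**Corollary 5.**

1. *Some smooth, strictly positive, $R$-invariant density has no equipartition.*
2. *For every sufficiently large $n$, there is an $R$-invariant set of $16n$ points such that any four hyperplanes leave more than $n$ of the points in some open orthant. Thus the first assertion of [9, Corollary 5.2] is also false.*

*Proof.* Let $\mu$ be normalized volume on $K$. For (1), convolve $\mu$ with centred isotropic Gaussians of variance tending to $0$. For (2), take the first $8n$ terms of a sequence of independent samples from $\mu$, together with their images under $R$. Almost surely these $16n$ points are distinct, and their normalized counting measures converge weakly to $\mu$. In both cases, Lemma 4 shows that the conclusion can fail for only finitely many terms of the sequence. ∎

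## 5. The correct statement: proof of Theorem B

Theorem A settles $k=2$.

For $k=0$ and $k=3$ we use Hadwiger's theorem ([4]; see also [2]): *every mass in $\mathbb R^3$ has an equipartition by three planes.* These two cases are stated in [9, Propositions 5.6 and 5.8], and are included for completeness.

**Symmetry about a hyperplane $L$.** Project the mass orthogonally to $L$, and apply Hadwiger's theorem. The preimages of the three planes cut the mass into eight equal parts. Each part is symmetric about $L$, so $L$ bisects it.

**Symmetry about a point.** Take the point to be the origin. Restrict the mass to $\{x_3>0\}$, project it to $\{x_3=1\}$ by $x\mapsto x/x_3$, and apply Hadwiger's theorem. The linear spans of the three planes cut the upper half-space into eight parts of measure $1/16$. By symmetry they do the same to the lower half-space. Take $\{x_3=0\}$ as the fourth hyperplane.

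**Symmetry about a line.** Write points as $(x,y)\in\mathbb R^3\times\mathbb R$, so that $\mu$ is invariant under $(x,y)\mapsto(-x,y)$. By Gaussian convolution and Lemma 4, we may assume that $\mu$ has a strictly positive density.

Let $a,b,c\in S^2$. Let $g=(g_0,g_1)\in S^1$, and write $g(y)=g_0+g_1y$. As $s$ runs through $(0,\infty)$, the measure of
$$\Omega_s=\{(x,y):\ |g(y)|>s|\langle c,x\rangle|\}$$
decreases strictly from $1$ to $0$. It is jointly continuous in $(s,c,g)$. So there is a unique $s=s(c,g)$ with $\mu(\Omega_s)=1/2$. This function is continuous, and it is even in each of $c$ and $g$.

For this $s$, consider the four hyperplanes with sign functions
$$A=\operatorname{sgn}\langle a,x\rangle,\qquad B=\operatorname{sgn}\langle b,x\rangle,\qquad C_\pm=\operatorname{sgn}\big(g(y)\pm s\langle c,x\rangle\big).$$
They form an equipartition if all 15 products of nonempty subfamilies have integral zero. This follows by expanding the indicator of an orthant, which almost everywhere equals $\frac1{16}(1\pm A)(1\pm B)(1\pm C_+)(1\pm C_-)$.

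Put
$$E=C_+C_-,\qquad P=\tfrac12(C_++C_-),\qquad N=\tfrac12(C_+-C_-).$$
Almost everywhere,
$$(E,P,N)=\begin{cases}(1,\ \operatorname{sgn}g(y),\ 0)&\text{on }\Omega_s,\\(-1,\ 0,\ \operatorname{sgn}\langle c,x\rangle)&\text{off }\Omega_s.\end{cases}$$
Since $C_\pm=P\pm N$, it suffices to make the integrals of the 15 functions in $\{1,A,B,AB\}\cdot\{1,E,P,N\}$ other than $1\cdot1$ vanish.

The symmetry changes the signs of $A,B,N$ and preserves $E,P$. So eight of the integrals vanish automatically. Also $\int E\,d\mu=0$, by the choice of $s$. Six integrals remain. Each is a continuous function of $(a,b,c,g)$, odd in each variable listed below and even in the others.

| integrand | $P$ | $AB$ | $ABE$ | $ABP$ | $AN$ | $BN$ |
|---|---|---|---|---|---|---|
| odd in | $g$ | $a,b$ | $a,b$ | $a,b,g$ | $a,c$ | $b,c$ |

We finish with the standard Borsuk–Ulam argument for products of spheres; compare [5, 7]. The six functions are sections of six real line bundles over
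$$X=\mathbb{RP}^2\times\mathbb{RP}^2\times\mathbb{RP}^2\times\mathbb{RP}^1,\qquad H^*(X;\mathbb F_2)=\mathbb F_2[\bar a,\bar b,\bar c,\bar g]/(\bar a^3,\bar b^3,\bar c^3,\bar g^2).$$
The first Stiefel–Whitney class of each bundle is the sum of the generators listed in its column.

If the sections had no common zero, the direct sum of the bundles would have a nowhere zero section. Its top Stiefel–Whitney class, which is the product of the six first classes, would then vanish [6, §4]. But
$$\bar g\,(\bar a+\bar b)^2(\bar a+\bar b+\bar g)(\bar a+\bar c)(\bar b+\bar c)=\bar g\,\bar c^{\,2}(\bar a^2\bar b+\bar a\bar b^2)\ne0 .$$
So the six functions have a common zero, which gives an equipartition. ∎
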